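\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}_{\nu,\theta}}
\newcommand{\Lq}{L^{\infty}_q}
\newcommand{\Le}{L^1_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Polyatomic ellipsoidal BGK model]{A short proof of well-posedness for the polyatomic ellipsoidal BGK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Park and Yun on mild solutions of the polyatomic ellipsoidal BGK model. The weighted bound on the Gaussian, usually assembled from three or four moment estimates, is derived from a single truncation of the energy. The proof also covers the endpoints $\theta=0$ and $\nu=-1/2$.
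\end{abstract}

\maketitle

\section{Introduction}
The molecules of a polyatomic gas store energy in rotation and vibration as well as in translation. The ellipsoidal BGK model \cite{ALPP,BS} describes such a gas by a density $f(t,x,v,I)\geq0$, where $x\in\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$ is the position, $v\in\mathbb{R}^3$ the velocity, and $I^{2/\delta}$, $I>0$, the energy held in $\delta>0$ internal degrees of freedom. The Cauchy problem is
\begin{equation}\label{BGK}
\partial_tf+v\cdot\nabla_xf=A\big(\M(f)-f\big),\qquad f|_{t=0}=f_0,
\end{equation}
where $A=1/(1-\nu+\nu\theta)>0$, $-1/2\leq\nu<1$ and $0\leq\theta\leq1$.

We write $z=(v,I)$ and $dz=dv\,dI$. The density, bulk velocity, stress tensor and internal temperature of $f$ are given by
\begin{gather*}
\rho=\int f\,dz,\qquad \rho U=\int vf\,dz,\\
\rho\Theta=\int(v-U)\otimes(v-U)f\,dz,\qquad \frac{\delta}{2}\rho T_{I,\delta}=\int I^{2/\delta}f\,dz.
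\end{gather*}
From these one forms
\begin{gather*}
T_{tr}=\frac13\tr\Theta,\qquad T_\delta=\frac{3T_{tr}+\delta T_{I,\delta}}{3+\delta},\qquad T_\theta=\theta T_\delta+(1-\theta)T_{I,\delta},\\
\TT=\theta T_\delta Id+(1-\theta)\big\{(1-\nu)T_{tr}Id+\nu\Theta\big\}.
\end{gather*}
To a parameter $p=(\rho,U,S,\tau)$, with $\rho,\tau>0$ and $S$ a positive definite symmetric matrix, we attach
\[
Q_p=\frac12(v-U)^{\top}S^{-1}(v-U)+\frac{I^{2/\delta}}{\tau},\qquad
D_p=\sqrt{\tau^{\delta}\det S},\qquad
G_p=\frac{\Lambda_\delta\,\rho}{(2\pi)^{3/2}D_p}\,e^{-Q_p},
\]
where $\Lambda_\delta^{-1}=\int_0^\infty e^{-I^{2/\delta}}dI$. Two parameters will matter:
\[
p_0=(\rho,U,\Theta,T_{I,\delta}),\qquad p_1=(\rho,U,\TT,T_\theta).
\]
We abbreviate $Q_{p_i},D_{p_i},G_{p_i}$ to $Q_i,D_i,G_i$. The polyatomic Gaussian in \eqref{BGK} is $\M(f)=G_1$, with $\M(f)=0$ where $\rho=0$. It has the same mass, momentum and energy as $f$ (see the appendix):
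\begin{equation}\label{cancel}
\int\big(\M(f)-f\big)\Big(1,v,\frac12|v|^2+I^{2/\delta}\Big)dz=0.
\end{equation}

\section{Main result}
Put $W=1+|v|^2+I^{2/\delta}$ and $\mathcal S_th(x,z)=h(x-tv,z)$. The operators $\mathcal S_t$ preserve both of the norms
\[
\|h\|_{\Lq}=\esssup_{x,z}W^{q/2}|h|,\qquad \|h\|_{\Le}=\iint W|h|\,dx\,dz.
\]

\begin{definition}
A mild solution of \eqref{BGK} on $[0,T]$ is a measurable $f\geq0$ with $\sup_t\|f(t)\|_{\Lq}<\infty$ such that, for every $t\in[0,T]$ and almost every $(x,z)$,
\begin{equation}\label{mild}
f(t)=\Phi f(t):=e^{-At}\mathcal S_tf_0+A\int_0^te^{-A(t-s)}\mathcal S_{t-s}\M(f(s))\,ds.
\end{equation}
The integral is taken pointwise in $(x,z)$.
\end{definition}

\begin{theorem}\label{main}
Let $0\leq\theta\leq1$, $-1/2\leq\nu<1$, $\delta>0$, $q>5+\delta$ and $T>0$. Assume that $f_0\geq0$, that $\|f_0\|_{\Lq}<\infty$, and that
\[
\int f_0(x-tv,z)\,dz\geq C_l>0\quad\text{for every $t\in[0,T]$ and almost every $x$.}
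\]
Then \eqref{BGK} has exactly one mild solution $f$ on $[0,T]$, and it has the following properties.
\begin{enumerate}
\item $\|f(t)\|_{\Lq}\leq e^{C_1t}\|f_0\|_{\Lq}$ on $[0,T]$, where $C_1=A(C_{\M}-1)$ and $C_{\M}>1$ depends only on $\delta$ and $q$.
\item There is a constant $C$, depending only on $T,C_l,\|f_0\|_{\Lq},A,\delta,q$, such that for every $t$ and almost every $x$,
\[
\rho\geq C_le^{-At},\qquad T_\delta\geq1/C,\qquad\rho+|U|+T_\delta\leq C.
\]
\item The integrals $\iint f\,(1,v,\frac12|v|^2+I^{2/\delta})\,dx\,dz$ do not depend on $t$.
\item $H(t)=\iint f\ln f\,dx\,dz$ is continuous on $[0,T]$ and $C^1$ on $(0,T]$, where
\[
H'(t)=A\iint\big(\M(f)-f\big)\ln f\,dx\,dz\leq0.
\]
\item The map $t\mapsto\mathcal S_{-t}f(t)$ is Lipschitz in $\Lq$, and $f\in C([0,T];\Le)$. Moreover, $f\in C([0,T];\Lq)$ if and only if $t\mapsto\mathcal S_tf_0$ is continuous in $\Lq$.
\end{enumerate}
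\end{theorem}

\begin{remark}
For $\theta>0$ and $\nu>-1/2$ this is the main theorem of Park and Yun \cite{PY}, with two necessary corrections to the statement in its arXiv version. The factor $A$ in (4) is missing there. Also, $f\in C([0,T];\Lq)$ is asserted there for all data. Read as norm continuity, this is false for some admissible data (Section \ref{cont}), and (5) proves it in every case in which it is true. Our uniqueness class contains that of \cite{PY}.
\end{remark}

The weighted $L^\infty$ theory of the BGK model is due to Perthame and Pulvirenti \cite{PP}, and we keep their overall plan: a linear bound on the Gaussian, a lower bound on $\rho$ from the free flow, and a Lipschitz estimate. The difficult step is the linear bound. They obtain it from three moment estimates, proved by splitting an integral at a radius and optimizing that radius. This method was carried to the monatomic ellipsoidal model by Yun \cite{Yun}, to the present model in \cite{PY}, and to polyatomic mixtures by Pirner \cite{Pirner}. In \cite{PY} the tensor $\TT$ is compared with $T_\delta Id$, which costs a factor $\theta^{-(3+\delta)/2}$. For the classical BGK model, Sungsu Park and Yun \cite{SPY} control the bulk velocity by Chebyshev's inequality and a distinction of cases, alongside the estimates of \cite{PP}.

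The work closest in method is that of Jeong and Park \cite{JP} on the monatomic model with $\nu=-1/2$. They avoid the scalar comparison by proving four moment estimates adapted to $\Theta$ and then using $\det\mathcal T_{-1/2}\geq\det\Theta$. This use of the stress tensor and its determinant in the weighted bound is theirs. The determinant inequality itself, and the proof of the entropy inequality through the intermediate Gaussian $G_0$, go back to Andries, Le Tallec, Perlat and Perthame \cite{ALPP}; see also \cite{BS}. We reprove both.

The new step is Lemma \ref{key}. We truncate the energy once, at a level that depends on $z$ through $Q_0$. The resulting inequality does the work of all three estimates in \cite{PY} (or all four in \cite{JP}), needs no optimization, and lets us bound the Gaussian without separating large and small bulk velocities. It also bounds the temperatures from below, so that the Lipschitz estimate follows by compactness of the parameter set. Nothing from the papers above is used without proof.

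We use the following conventions.
\begin{itemize}
\item The letters $c,C$ denote positive constants that may change between occurrences.
\item For a function $g$ of $z$ alone, $|g|_{\Lq}=\esssup_zW^{q/2}|g|$ and $|g|_{\Le}=\int W|g|\,dz$.
\item $K=\int W^{1-q/2}dz$. It is finite, since $\{W\leq s\}$ has measure $O(s^{(3+\delta)/2})$ and $q>5+\delta$. Hence $|g|_{\Le}\leq K|g|_{\Lq}$.
\end{itemize}

Section 3 contains the estimates on the fields. Section 4 bounds the Gaussian and finds a set invariant under $\Phi$, and Section 5 gives the Lipschitz estimate. The theorem is proved in Section 6, except for the criterion for norm continuity, which is the subject of Section 7. The appendix verifies \eqref{cancel}.

\section{Estimates on macroscopic fields}
In this section $g=g(z)\geq0$ satisfies $0<|g|_{\Lq}<\infty$, and all fields are those of $g$. Let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of $\Theta$, and let $\lambda_4=T_{I,\delta}$. These numbers are positive, because $g$ cannot be concentrated on a hyperplane. Let $\mu_1,\mu_2,\mu_3$ be the eigenvalues of $\TT$ in the same eigenbasis, and let $\mu_4=T_\theta$. Finally, set
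\begin{equation}\label{E}
E=\frac1\rho\int Wg\,dz=1+|U|^2+\lambda_1+\lambda_2+\lambda_3+\frac\delta2\lambda_4.
\end{equation}

\begin{lemma}\label{average}
Each $\mu_i$ lies between $\min_j\lambda_j$ and $\max_j\lambda_j$. Moreover,
\[
\tr\TT+\delta T_\theta=\tr\Theta+\delta T_{I,\delta},\qquad D_1\geq D_0.
\]
\end{lemma}
\begin{proof}
Let $m=(1,1,1,\delta)$, $a=(1+2\nu)/3$ and $b=(1-\nu)/3$. By definition, $\mu_i=\sum_jP_{ij}\lambda_j$ with
\[
P_{ij}=\frac{\theta m_j}{3+\delta}+(1-\theta)B_{ij},\qquad
B=\begin{pmatrix}a&b&b&0\\ b&a&b&0\\ b&b&a&0\\0&0&0&1\end{pmatrix}.
\]
Since $a,b\geq0$ and $a+2b=1$, we have $P_{ij}\geq0$, $\sum_jP_{ij}=1$ and $\sum_im_iP_{ij}=m_j$. This gives the first two claims. By concavity of the logarithm,
\[
2\ln D_1=\sum_im_i\ln\mu_i\geq\sum_{i,j}m_iP_{ij}\ln\lambda_j=\sum_jm_j\ln\lambda_j=2\ln D_0.\qedhere
\]
\end{proof}

We record two integrals. The definitions of $\Theta$ and $T_{I,\delta}$ give
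\begin{equation}\label{meanQ}
\int Q_0\,g\,dz=\frac{3+\delta}{2}\rho.
\end{equation}
For any parameter $p$, the substitution $v=U+\sqrt2\,S^{1/2}y$, $I=\tau^{\delta/2}J$ gives
\begin{equation}\label{subst}
Q_p=|y|^2+J^{2/\delta},\qquad dz=2^{3/2}D_p\,dy\,dJ,\qquad\int(1+Q_p)^{1-q/2}dz=2^{3/2}KD_p.
\end{equation}

\begin{lemma}\label{key}
There is a constant $C$, depending only on $\delta$ and $q$, such that
\[
\rho E^{q/2}\leq CD_0\,|g|_{\Lq}.
\]
\end{lemma}
\begin{proof}
Let $R(z)=E\,(1+Q_0(z))/(5+\delta)$, so that $\int Rg\,dz=\rho E/2$ by \eqref{meanQ}. Where $W>R$ we have $Wg\leq|g|_{\Lq}W^{1-q/2}\leq|g|_{\Lq}R^{1-q/2}$. Hence, almost everywhere,
\[
Wg\leq Rg+|g|_{\Lq}R^{1-q/2}.
\]
Integrating and using \eqref{subst}, we find
\[
\rho E\leq\frac12\rho E+2^{3/2}K(5+\delta)^{q/2-1}E^{1-q/2}D_0\,|g|_{\Lq}.
\]
Now subtract $\rho E/2$ and multiply by $2E^{q/2-1}$.
\end{proof}

For $r,N>0$, let $\mathcal K(r,N)=\{g\geq0:\ \rho\geq r,\ |g|_{\Lq}\leq N\}$.

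\begin{lemma}\label{compact}
There is $L=L(r,N,\delta,q)$ such that, for every $g\in\mathcal K(r,N)$, we have $|U|\leq L$, and $\rho$, $T_\delta$ and all the $\mu_i$ lie in $[1/L,L]$.
\end{lemma}
\begin{proof}
We have $\rho E\leq KN$, $\rho\geq r$ and $E\geq1$. By \eqref{E}, this bounds $\rho$, $|U|$ and the $\lambda_j$ from above. Lemma \ref{key} gives $\lambda_1\lambda_2\lambda_3\lambda_4^\delta=D_0^2\geq(r/CN)^2$, so each $\lambda_j$ is also bounded away from zero. Finally, $T_\delta$ and the $\mu_i$ are averages of the $\lambda_j$.
\end{proof}

\section{Solution space and iteration map}
\begin{proposition}\label{bound}
There is $C_{\M}>1$, depending only on $\delta$ and $q$, such that $|\M(g)|_{\Lq}\leq C_{\M}|g|_{\Lq}$ for all $g\geq0$ with $|g|_{\Lq}<\infty$.
\end{proposition}
\begin{proof}
We may assume $\rho>0$. By Lemma \ref{average} and \eqref{E}, $\mu_i\leq CE$. Hence $|v-U|^2+I^{2/\delta}\leq CEQ_1$, and so $W\leq CE(1+Q_1)$. Since $D_1\geq D_0$, Lemma \ref{key} yields
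\[
W^{q/2}\M(g)\leq C\,\frac{\rho E^{q/2}}{D_0}\,(1+Q_1)^{q/2}e^{-Q_1}\leq C|g|_{\Lq}.\qedhere
\]
\end{proof}

Let $f_0$ be as in Theorem \ref{main}, and put $C_1=A(C_{\M}-1)$. For $N\geq\|f_0\|_{\Lq}$, let $\Omega_N$ be the set of measurable functions of $(t,x,z)$, with $0\leq t\leq T$ and modulo null sets, that satisfy
\begin{equation}\label{interval}
e^{-At}\mathcal S_tf_0\leq f(t)\leq Ne^{C_1t}W^{-q/2}
\end{equation}
almost everywhere. This set contains $e^{-At}\mathcal S_tf_0$. By the hypothesis on $f_0$, \eqref{interval} implies that for almost every $x$,
\begin{equation}\label{inK}
\rho(t,x)\geq C_le^{-At},\qquad f(t,x,\cdot)\in\mathcal K\big(C_le^{-AT},Ne^{C_1T}\big).
\end{equation}
For each fixed $t$, the map $(s,x,z)\mapsto(s,x-(t-s)v,z)$ preserves measure. Thus $\Phi f(t)$ is well defined for every $t$, and does not change if $f$ is modified on a null set.

\begin{proposition}\label{invariant}
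If $f\in\Omega_N$, then $\Phi f$ satisfies \eqref{interval} for every $t\in[0,T]$. In particular, $\Phi f\in\Omega_N$.
\end{proposition}
\begin{proof}
The lower bound holds because $\M\geq0$. Since $A+C_1=AC_{\M}$, Proposition \ref{bound} gives
\[
W^{q/2}\Phi f(t)\leq Ne^{-At}\Big(1+AC_{\M}\int_0^te^{AC_{\M}s}ds\Big)=Ne^{C_1t}.\qedhere
\]
\end{proof}

\section{Lipschitz continuity of $\M$}
\begin{proposition}\label{lip}
There is $C=C(r,N,\delta,q)$ such that, for $g,h\in\mathcal K(r,N)$,
\[
|\ln\M(g)|\leq CW,\qquad|\M(g)-\M(h)|_{\Lq}\leq C|g-h|_{\Le}.
\]
In particular, $\M$ is Lipschitz on $\mathcal K(r,N)$ for each of the norms $|\cdot|_{\Lq}$ and $|\cdot|_{\Le}$.
\end{proposition}
\begin{proof}
By Lemma \ref{compact}, $p_1(g)$ and $p_1(h)$ belong to the compact convex set
\[
\mathcal P=\big\{p:\ \rho,\tau\in[1/L,L],\ |U|\leq L,\ L^{-1}Id\leq S\leq L\,Id\big\}.
\]
The function $\ln G_p$ is a linear combination of $1,v_i,v_iv_j,I^{2/\delta}$ with coefficients smooth in $p$. Also, $Q_p\geq cW-C$ on $\mathcal P$. Therefore, for $p\in\mathcal P$,
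\[
|\ln G_p|+|\nabla_p\ln G_p|\leq CW,\qquad|\nabla_pG_p|\leq CWe^{-cW}\leq CW^{-q/2}.
\]
This proves the first estimate, and the mean value theorem gives
\[
|\M(g)-\M(h)|_{\Lq}\leq C|p_1(g)-p_1(h)|.
\]
Now $p_1(g)$ is a polynomial in $1/\rho$ and the moments $\int(1,v,v\otimes v,I^{2/\delta})g\,dz$. All these quantities are bounded on $\mathcal K(r,N)$ and Lipschitz there for $|\cdot|_{\Le}$. Hence $|p_1(g)-p_1(h)|\leq C|g-h|_{\Le}$. The last claim follows from $|\cdot|_{\Le}\leq K|\cdot|_{\Lq}$.
\end{proof}

\section{Proof of the main theorem}
\noindent{\bf Existence, uniqueness, (1) and (2).}
Fix $N\geq\|f_0\|_{\Lq}$, and let $\ell>0$ be a Lipschitz constant of $\M$ for $|\cdot|_{\Lq}$ on the set $\mathcal K$ in \eqref{inK}. Following Bielecki's classical device, we give $\Omega_N$ the complete metric
\[
d(f,g)=\esssup_{t,x,z}\,e^{-2A\ell t}\,W^{q/2}|f-g|.
\]
For $f,g\in\Omega_N$ and every $t\in[0,T]$,
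\begin{equation}\label{contract}
\|\Phi f(t)-\Phi g(t)\|_{\Lq}\leq A\ell\,d(f,g)\int_0^te^{2A\ell s}ds\leq\frac12e^{2A\ell t}d(f,g).
\end{equation}
So $\Phi$ is a contraction of $\Omega_N$ and has exactly one fixed point there. Let $f$ be the fixed point for $N=\|f_0\|_{\Lq}$, represented by the right side of \eqref{mild}. Then \eqref{mild} and \eqref{interval} hold for every $t$. Thus $f$ is a mild solution satisfying (1), and (2) follows from \eqref{inK} and Lemma \ref{compact}.

Any other mild solution is bounded in $\Lq$ and dominates $e^{-At}\mathcal S_tf_0$. It therefore lies, together with $f$, in $\Omega_N$ for large $N$. The two agree almost everywhere, and then at every time by \eqref{mild}.

\medskip
\noindent{\bf Regularity in time and (3).}
Set $F(t)=\mathcal S_{-t}f(t)$ and $M(t)=\mathcal S_{-t}\M(f(t))$. For almost every $(x,z)$, \eqref{mild} reads
\begin{equation}\label{ode}
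F(t)=e^{-At}f_0+A\int_0^te^{-A(t-s)}M(s)\,ds,\qquad\text{so that}\qquad\partial_tF=A(M-F).
\end{equation}
Since $0\leq F,M\leq CW^{-q/2}$, the map $t\mapsto F(t)$ is Lipschitz in $\Lq$, hence in $\Le$. The isometries $\mathcal S_t$ are strongly continuous on $\Le$, so $f\in C([0,T];\Le)$. By Proposition \ref{lip}, $\M(f)\in C([0,T];\Le)$ as well. Integrating \eqref{ode} against $1$, $v$ and $\frac12|v|^2+I^{2/\delta}$, and using \eqref{cancel}, we obtain (3).

\medskip
\noindent{\bf Proof of (4).}
We have $|F\ln F|\leq CF^{1-2/q}\leq CW^{1-q/2}$. So $H=\iint F\ln F$ is continuous on $[0,T]$ by dominated convergence.

Proposition \ref{lip} gives $M\geq e^{-CW}$, and then \eqref{ode} gives $F(t)\geq(1-e^{-At})e^{-CW}$. Thus $|\ln F|\leq C_\varepsilon W$ for $t\geq\varepsilon>0$. For such $t$, the derivative $\partial_t(F\ln F)=A(M-F)(1+\ln F)$ is dominated by the integrable function $C_\varepsilon W^{1-q/2}$. By Fubini's theorem and \eqref{cancel},
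\[
H(t)-H(\varepsilon)=A\int_\varepsilon^t\iint\big(\M(f)-f\big)\ln f\,dx\,dz\,ds.
\]
The inner double integral is continuous in $s>0$. Indeed, $\M(f)-f$ is continuous in $\Le$, while $W^{-1}\ln f$ is bounded for $s\geq\varepsilon$ and converges almost everywhere along a subsequence of any convergent sequence of times. This proves the formula for $H'$.

For the sign, fix $t>0$ and $x$, and write $g=f(t,x,\cdot)$. The inequality $\ln s\leq s-1$ shows that $\int u\ln w\leq\int u\ln u$ for positive $u,w$ of equal mass. Since $g$, $G_0$ and $G_1=\M(g)$ all have mass $\rho$,
\[
\int(G_1-g)\ln g\,dz\leq\int G_1\ln G_1\,dz-\int g\ln G_0\,dz=\rho\ln\frac{D_0}{D_1}\leq0.
\]
The equality uses $\int Q_1G_1\,dz=\frac{3+\delta}2\rho=\int Q_0\,g\,dz$, from the appendix and \eqref{meanQ}. The last inequality is Lemma \ref{average}.

\section{Continuity in the weighted norm}\label{cont}
It remains to prove the last assertion of (5). Suppose that $g\in C([0,T];\Lq)$ satisfies \eqref{interval} for every $t$. Then $\M(g)\in C([0,T];\Lq)$ by Proposition \ref{lip}. Since each $\mathcal S_s$ is an isometry, the function
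\[
\Phi g(t)-e^{-At}\mathcal S_tf_0=A\int_0^te^{-As}\mathcal S_s\M(g(t-s))\,ds
\]
is also continuous in $\Lq$. Taking $g=f$, we see that continuity of $f$ forces continuity of $\mathcal S_tf_0$. Conversely, if $\mathcal S_tf_0$ is continuous, then so are all iterates of $e^{-At}\mathcal S_tf_0$ under $\Phi$. By \eqref{contract} they converge to $f$ in $\Lq$, uniformly in $t$, so $f$ is continuous. Theorem \ref{main} is proved.\qed

\begin{remark}
The datum $f_0=(2+\cos2\pi x_1)W^{-q/2}$ satisfies the hypotheses of Theorem \ref{main}, but $\|\mathcal S_tf_0-f_0\|_{\Lq}=2$ for every $t>0$. For this datum no mild solution belongs to $C([0,T];\Lq)$.
\end{remark}

\section{Appendix: Conservation laws}
In the variables of \eqref{subst},
\[
G_p\,dz=\rho\,\big(\pi^{-3/2}e^{-|y|^2}dy\big)\big(\Lambda_\delta e^{-J^{2/\delta}}dJ\big).
\]
Both brackets are probability measures. Under the first, $y$ has mean $0$ and covariance $\frac12Id$. Under the second, $J^{2/\delta}$ has mean $\Gamma(1+\frac\delta2)/\Gamma(\frac\delta2)=\frac\delta2$. Hence $\int Q_pG_p\,dz=\frac{3+\delta}2\rho$, and $G_p$ has density $\rho$, bulk velocity $U$, stress tensor $S$ and internal temperature $\tau$.

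In particular, $\M(f)$ and $f$ have equal mass and momentum. Their energies are
\[
\frac\rho2\big(|U|^2+\tr\TT+\delta T_\theta\big)\qquad\text{and}\qquad\frac\rho2\big(|U|^2+\tr\Theta+\delta T_{I,\delta}\big),
\]
which agree by Lemma \ref{average}. This is \eqref{cancel}.

\end{document}
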